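\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\df}{def}

\title{A short proof of the Haxell--Scott theorem\\ on matchings in subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haxell and Scott determined all real triples $(\alpha,\beta,\gamma)$ for which there is a constant $K$ such that every connected subcubic graph has a matching of size at least $\alpha n_3+\beta n_2+\gamma n_1-K$, where $n_i$ is the number of vertices of degree $i$. We give a short proof from the Tutte--Berge formula. It treats all triples at once, by adding three counting inequalities, and uses neither induction nor extreme points. With a few more lines it also gives the least possible $K$ for every triple.
\end{abstract}

\section{Introduction}

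Graphs are finite and simple. A graph is \emph{subcubic} if its maximum degree is at most $3$. We write $\nu(G)$ for the matching number of $G$ and $n_i$ for its number of vertices of degree $i$. A \emph{leaf} is a vertex of degree $1$.

\begin{theorem}[Haxell and Scott \cite{HS}]\label{main}
Let $\alpha,\beta,\gamma$ be real numbers. There is a constant $K$ such that
\begin{equation}\label{bound}
\nu(G)\ge \alpha n_3+\beta n_2+\gamma n_1-K
\end{equation}
for every connected subcubic graph $G$ if and only if
\begin{equation}\label{six}
\alpha\le\tfrac49,\quad \beta\le\tfrac12,\quad \alpha+\gamma\le\tfrac23,\quad
\alpha+\tfrac32\beta\le1,\quad \alpha+\beta+\gamma\le1,\quad \alpha+\tfrac16\beta\le\tfrac12 .
\end{equation}
\end{theorem}

\paragraph{Previous work.}
Biedl, Demaine, Duncan, Fleischer and Kobourov \cite{BD} proved that $\nu(G)\ge(4n-1)/9$ for connected cubic graphs of order $n$. Theorem~\ref{main} extends this to all linear bounds in $n_1,n_2,n_3$.

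To prove sufficiency, Haxell and Scott reduce to the nonnegative part of the polyhedron \eqref{six}, compute its thirteen extreme points, and observe that five of them dominate the rest. They prove the five corresponding bounds by induction, using the Gallai--Edmonds structure theorem. Two of these bounds require a long series of local reductions. Necessity is shown by six families of examples.

Henning and Yeo \cite{HY} later used the Tutte--Berge formula to determine all linear bounds in the order and size, for every maximum degree at least $3$. For subcubic graphs this covers the plane $\alpha+\gamma=2\beta$ and reproves one of the five bounds, the one at $(\frac49,\frac13,\frac29)$. I know of no proof of the whole of Theorem~\ref{main} other than the original.

\paragraph{What is new.}
The main contribution is the proof of Theorem~\ref{main} in Section~\ref{proof}. A change of variables turns \eqref{six} into three conditions. One construction, in three stages, shows that they are necessary. For sufficiency we shrink certain pendant subgraphs to leaves and add three counting inequalities. There is no induction, no structure theorem, no computation of extreme points, and no separate reduction for negative coefficients.

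The same argument gives the following refinement, proved in Section~\ref{constant}.

\begin{theorem}\label{best}
If \eqref{six} holds, then the least $K$ such that \eqref{bound} holds for every connected subcubic graph is
\[
K^*=\max\{0,\ 2\gamma-1,\ \beta+2\gamma-1,\ 3\beta-1,\ 4\alpha+\beta-2,\ \alpha+3\gamma-1,\ 16\alpha-7\}.
\]
\end{theorem}

Haxell and Scott found the best constant at their five points, and showed that $K=\max\{1,1-2\alpha\}$ always suffices \cite[Theorem~3 and Corollary~4]{HS}. Both results follow from Theorem~\ref{best}.

\paragraph{Tools and credit.}
The \emph{deficiency} of $G$ is $\df(G)=|V(G)|-2\nu(G)$. The only result we quote is the Tutte--Berge formula \cite{Berge} (see also \cite{LP}): for every graph $G$,
\begin{equation}\label{TB}
\df(G)=\max_{S\subseteq V(G)}\bigl(o(G-S)-|S|\bigr),
\end{equation}
where $o(G-S)$ is the number of \emph{odd components} of $G-S$, that is, components of odd order. As in \cite{HS}, we also use that a connected subcubic graph with at least two vertices satisfies
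\begin{equation}\label{leaves}
n_3-n_1=\sum_{v}(\deg v-2)=2|E(G)|-2|V(G)|\ge-2 .
\end{equation}

Counting the edges between $S$ and the odd components is the classical way to deduce Petersen's theorem from Tutte's. O and West \cite{OW} studied matchings in regular graphs by counting pendant subgraphs that they called balloons, and we borrow their word with a slightly different meaning. Our examples are adapted from those of \cite{HS}.

\section{Proof of Theorem \ref{main}}\label{proof}

The one-vertex graph only imposes $K\ge0$, so we ignore it in this section. Give the vertices of degree $3$, $2$ and $1$ the respective \emph{weights}
\[
a=1-2\alpha,\qquad b=1-2\beta,\qquad c=1-2\gamma,
\]
and let $w(G)=an_3+bn_2+cn_1$ be the total weight. Then
\begin{equation}\label{translate}
\df(G)-w(G)=2\bigl(\alpha n_3+\beta n_2+\gamma n_1-\nu(G)\bigr).
\end{equation}
So a constant $K$ exists if and only if $\df(G)-w(G)$ is bounded above on connected subcubic graphs. Put
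\[
\mu=\min\{c,\ a+2b,\ 5a\}.
\]
Then \eqref{six} is equivalent to
\begin{equation}\label{three}
b\ge0,\qquad a+b+\mu\ge1,\qquad 3(a+\mu)\ge2 .
\end{equation}
Indeed, $b\ge0$ says that $\beta\le\frac12$, and the other two conditions expand as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
\text{term of }\mu & c & a+2b & 5a\\ \hline
a+b+\mu\ge1 & \ \alpha+\beta+\gamma\le1\ & \ \alpha+\frac32\beta\le1\ & \ \alpha+\frac16\beta\le\frac12\\
3(a+\mu)\ge2 & \alpha+\gamma\le\frac23 & \alpha+\beta\le\frac56 & \alpha\le\frac49
\end{array}
\]
The one entry not listed in \eqref{six} follows from it, as $\alpha+\beta=\frac13\alpha+\frac23(\alpha+\frac32\beta)\le\frac{22}{27}<\frac56$.

\subsection*{Necessity}

Let $J$ be $K_4$ with one edge subdivided. For $R\in\{K_1,K_3,J\}$, to \emph{hang} $R$ on a vertex $v$ means to add a new copy of $R$ and join one of its vertices of minimum degree to $v$. The copy has odd order, and its weight in the resulting graph is $c$, $a+2b$ or $5a$, respectively. Choose $R$ so that this weight is $\mu$. For $t\ge2$, build three connected subcubic graphs in succession.
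\begin{enumerate}
\item Start with a cycle $x_1y_1\dots x_ty_t$. It has weight $2tb$ and deficiency $0$.
\item Hang $R$ on each $x_i$. The weight is now $t(a+b+\mu)$. Deleting the $t$ vertices $x_i$ leaves $2t$ odd components, so the deficiency is at least $t$.
\item Further, join each $y_i$ to a new vertex $z_i$, and hang two copies of $R$ on each $z_i$. The weight is now $3t(a+\mu)$. Deleting the $2t$ vertices $x_i,z_i$ leaves $4t$ odd components, so the deficiency is at least $2t$.
\end{enumerate}
If $\df-w$ is bounded above, then letting $t\to\infty$ gives the three conditions \eqref{three}.

\subsection*{Sufficiency}

Assume \eqref{three}. Since $\mu\le5a$ and $\mu\le c$, we have $a>0$ and $a+c>0$. Let $G$ be a connected subcubic graph and put $D=\df(G)$. By \eqref{leaves}, $w(G)\ge a(n_3-n_1)\ge-2a$, so $D-w(G)\le1+2a$ if $D\le1$. It remains to prove that
\begin{equation}\label{key}
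D-w(G)\le 2-a-3\mu\qquad\text{if }D\ge2 .
\end{equation}

By \eqref{TB}, there is a set $S$ such that $G-S$ has $k=|S|+D$ odd components. As $G$ is connected and $k\ge2$, each of them sends at least one edge to $S$. Summing the degrees in $G$ over an odd component $C$ shows that
\begin{equation}\label{parity}
\#\{\text{edges from $C$ to $S$}\}\equiv 1+\#\{v\in C:\deg_G v=2\}\pmod 2 .
\end{equation}

\paragraph{Step 1: shrink.}
Call an odd component a \emph{balloon} if it sends exactly one edge to $S$ and contains no leaf of $G$. By \eqref{parity}, a balloon has an even number of vertices of degree $2$, and hence an odd number of degree $3$ (degrees are taken in $G$). If it has a vertex of degree $2$, its weight is therefore at least $a+2b$. Otherwise it has at least five vertices, since a component consisting of one or three vertices of degree $3$ sends at least three edges to $S$. Its weight is then at least $5a$. So every balloon has weight at least $\mu$, as does every leaf of $G$.

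Contract each balloon to a single vertex, which becomes a leaf. No other degree changes, and the resulting graph $H$ is connected and subcubic. If $H$ has $m_i$ vertices of degree $i$, then
\begin{equation}\label{shrink}
w(G)\ge \mu m_1+bm_2+am_3 .
\end{equation}

\paragraph{Step 2: count.}
The graph $H-S$ still has $k$ odd components. Each one that sends exactly one edge to $S$ now contains a leaf of $H$, so there are at most $m_1$ of these. Each one that sends exactly two edges contains a vertex of degree $2$ in $H$, by \eqref{parity}, so there are at most $m_2$ of these. The rest send at least three edges. Hence the number $e$ of edges between $S$ and the odd components satisfies
\[
3k-2m_1-m_2\le e\le3|S|\qquad\text{and}\qquad 2k-m_1\le e\le 2|S|+m_3,
\]
where the upper bounds come from summing degrees over $S$. Substituting $k=|S|+D$, and applying \eqref{leaves} to $H$, we get
\begin{equation}\label{counts}
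2m_1+m_2\ge3D,\qquad m_1+m_3\ge2D,\qquad m_3-m_1\ge-2 .
\end{equation}

\paragraph{Step 3: add.}
We add these inequalities with the multipliers
\[
p=\min\Bigl\{b,\frac{a+\mu}2\Bigr\},\qquad q=\frac{a+\mu}2-p,\qquad r=a-q .
\]
Clearly $p,q\ge0$. Also $r\ge0$, because $r$ equals either $a$ or $(a+2b-\mu)/2$. Moreover
\[
2p+q-r=\mu,\qquad p\le b,\qquad q+r=a,\qquad
3p+2q=\min\bigl\{a+b+\mu,\ \tfrac32(a+\mu)\bigr\}\ge1 .
\]
So \eqref{shrink}, \eqref{counts} and $D\ge2$ give
\begin{align*}
w(G)&\ge p(2m_1+m_2)+q(m_1+m_3)+r(m_3-m_1)\\
&\ge(3p+2q)D-2r\\
&=(3p+2q)(D-2)+a+3\mu\ \ge\ D-2+a+3\mu .
\end{align*}
This is \eqref{key}, and Theorem~\ref{main} is proved.\qed

\section{The best constant}\label{constant}

This section is not needed for Theorem~\ref{main}. The bound \eqref{key} is already sharp, so we only have to look more closely at graphs of deficiency at most $1$.

\begin{proof}[Proof of Theorem~\ref{best}]
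Put $f(G)=\alpha n_3+\beta n_2+\gamma n_1-\nu(G)$. The seven terms in $K^*$ are, in order, the values of $f$ on $K_1$, $K_2$, the path on three vertices, $K_3$, $J$, $K_{1,3}$, and the cubic graph obtained by hanging three copies of $J$ on a single vertex. So no constant smaller than $K^*$ works.

Now let $G\ne K_1$ be connected and subcubic, with deficiency $D$. By \eqref{translate}, $f(G)=(D-w(G))/2$. We show that $f(G)\le K^*$.

If $D\ge2$, then \eqref{key} gives
\[
f(G)\le\tfrac12(2-a-3\mu)=\max\{\alpha+3\gamma-1,\ 4\alpha+6\beta-4,\ 16\alpha-7\},
\]
and the middle term is at most $0$ by \eqref{six}.

For the other cases, recall that $a$, $b$ and $a+c$ are nonnegative, and note that
\begin{equation}\label{twoc}
an_3+cn_1\ge2c\qquad\text{if $c<0$ or $n_1\ge2$.}
\end{equation}
This is clear when $c\ge0$. When $c<0$, \eqref{leaves} gives $an_3+cn_1\ge(a+c)n_3+2c\ge2c$.

If $D=0$, we deduce that $w(G)\ge\min\{0,2c\}$, so $f(G)\le\max\{0,2\gamma-1\}$.

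If $D=1$, then $G$ has odd order. Since $n_1+n_3$ is even, $n_2$ is odd. If \eqref{twoc} applies, then $w(G)\ge b+2c$. Otherwise all weights are nonnegative, and one of the following holds.
\begin{itemize}
\item $n_1=1$. Then $n_3\ge1$, so $w(G)\ge a+b+c\ge1$.
\item $n_1=0$ and $n_2\ge3$. Then $w(G)\ge3b$.
\item $n_1=0$ and $n_2=1$. Then $G$ has odd order and a vertex of degree $3$, so it has at least five vertices, and $w(G)\ge4a+b$.
\end{itemize}
These four lower bounds on $w(G)$ show that $f(G)$ is at most $\beta+2\gamma-1$, $0$, $3\beta-1$ or $4\alpha+\beta-2$, respectively.
\end{proof}

In particular, Theorem~\ref{best} gives the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
(\alpha,\beta,\gamma)&(0,\frac12,\frac12)&(0,\frac13,\frac23)&(\frac14,\frac12,\frac14)&(\frac7{16},\frac38,\frac3{16})&(\frac49,\frac13,\frac29)\\ \hline
K^*&\frac12&1&\frac12&\frac18&\frac19
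\end{array}
\]
Summing \eqref{bound} over components, we recover the five sharp bounds of \cite[Theorem~3]{HS}. Finally, under \eqref{six} the three terms of $K^*$ involving $\gamma$ are at most $1-2\alpha$, since $\gamma\le\frac23-\alpha$ and $\beta\le\frac12$. The other four are at most $\frac12$. Hence $K^*\le\max\{\frac12,1-2\alpha\}$, which implies \cite[Corollary~4]{HS}.

\end{document}
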